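\documentclass[10pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, mathtools}
\usepackage[margin=1.3in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{mydef}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ind}{index}
\DeclareMathOperator{\resit}{r\acute{e}sit}
\newcommand{\K}{\mathbb{K}}

\begin{document}

\title{Wildly ramified power series and Abel's equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Nordqvist's theorem expressing the lower ramification numbers of a wildly ramified power series of large multiplicity in terms of its residue indices. The indices are the obstructions to solving Abel's equation $\varphi\circ f=\varphi+1$ by termwise integration, and one approximate solution of this equation controls all the $p$-power iterates of~$f$. The proof is self-contained, works in every positive characteristic, and also gives the leading coefficients of these iterates.
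\end{abstract}

\maketitle

\section{Introduction}

Let $\K$ be a field of characteristic $p>0$. We study the iterates $f^k$ of a power series $f\in\K[[z]]$ with $f(0)=0$ and $f'(0)=1$. Such a series is called \emph{wildly ramified}. Its \emph{multiplicity} $\mult(f)$ is the order of vanishing of $f(z)-z$ at the origin, and its \emph{lower ramification numbers} are
\[
i_n(f)\coloneqq\mult\bigl(f^{p^n}\bigr)-1\in\{1,2,\dots\}\cup\{+\infty\},\qquad n\ge0 .
\]
General restrictions on this sequence are due to Sen~\cite{Sen69}, Keating~\cite{Kea92}, and Laubie and Sa\"ine~\cite{LS98}.

We are concerned with reading the sequence from the coefficients of~$f$. Put $q\coloneqq i_0(f)$. For $q<p$, the series with the smallest possible lower ramification numbers were characterized in \cite{RL03,LRL16b} for $q=1$, in \cite{Nor17} for $q=2$, in \cite{KK21} for $q^2<p$, and in \cite{NR19} in general. Nordqvist~\cite{Nor19} settled the case $q>p$, called the case of \emph{large multiplicity}, by introducing a family of residues $\iota_j(f)$.

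The proof in \cite{Nor19}, which is the only one we know of, first shows how these residues behave under conjugation and puts $f$ in a normal form. The generic case then follows by repeated use of the Main Lemma of \cite{NR19}, a computation of two terms of~$f^p$. In the general case, the leading term of $f^p$ is found by solving a system of recurrences, and the higher iterates are handled by \cite[Corollary~1]{LS98}.

The proof given here uses none of these steps, nor Sen's theorem. We integrate the first terms of $1/(f(z)-z)$ to get an approximate solution $\varphi$ of Abel's equation $\varphi\circ f-\varphi=1$. Then we use that $f$ commutes with its iterates to express $\varphi\circ f^{p^{n+1}}-\varphi$ through the error term of this equation. The only tools are Taylor's formula to first order and the congruence $(p-1)!\equiv-1\pmod p$.

Several ingredients are borrowed. The difference operators of \S\ref{sec:diff} are those of \cite[Exemple~3.19]{RL03} and \cite{LRL16b}, and they also underlie \cite{KK21,NR19,Nor19}. Following the valuation of an element under repeated differences is a standard device in ramification theory, see \cite{Sen69} and \cite[Chapter~III]{FV02}; the latter also treats approximate Artin--Schreier generators, which are analogues of~$\varphi$. In complex dynamics, solutions of Abel's equation are known as Fatou coordinates \cite[\S10]{Mil06}, and approximating them by a primitive of $1/(f(z)-z)$ is classical. Our contribution is to combine these ideas in the identity~\eqref{eq:key}.

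\section{Main results}\label{sec:results}

We write $\ord$ for the $z$-adic valuation on $\K((z))$, with $\ord(0)=+\infty$, and $O(z^k)$ for an element of $z^k\K[[z]]$. Throughout the paper, $q\ge1$ is an integer not divisible by~$p$, and
\[
f(z)=z+az^{q+1}+O(z^{q+2})\in\K[[z]],\qquad a\ne0 .
\]
We abbreviate $i_n\coloneqq i_n(f)$. When $i_n$ is finite, $\delta_n$ denotes the coefficient of $z^{i_n+1}$ in~$f^{p^n}$, so that $\delta_n\neq0$ and $\delta_0=a$.

\subsection{Residue indices}
Put $s\coloneqq\lceil q/p\rceil$. The integers between $0$ and $q$ that are congruent to $q$ modulo $p$ are
\[
\ell_j\coloneqq\ell+(j-1)p,\qquad 1\le j\le s,
\]
where $1\le\ell\le p-1$ and $\ell_s=q$.

\begin{mydef}[\cite{Nor19}]
For $1\le j\le s$, let $\iota_j(f)$ be the residue at $0$ of $z^{q-\ell_j}/(z-f(z))$.
\end{mydef}

The last of these, $\iota_s(f)$, is the usual residue fixed point index $\ind(f)$. The first, $\iota_1(f)$, is the \emph{second residue fixed point index}. We record the position of the first nonzero index by
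\begin{equation}\label{eq:m}
m\coloneqq\min\bigl(\{\ell_j:\iota_j(f)\ne0\}\cup\{q\}\bigr).
\end{equation}
Thus $1\le m\le q$ and $m\equiv q\pmod p$. For $j<s$, we have $m=\ell_j$ exactly when $j$ is the least integer with $\iota_j(f)\neq0$.

\subsection{Lower ramification numbers}
The next two theorems are Theorems~1 and~2 of \cite{Nor19}; the first also includes the lower bound of \cite[Proposition~5.1]{Nor19}. They hold for every prime~$p$, and for each value of $n$ separately.

\subsubsection{Generic case}
The second residue fixed point index detects the slowest possible growth.

\begin{thm}\label{thm:generic}
Suppose $q>p$, and let $n\ge1$. Then
\[
i_n\ge\ell(1+p+\dots+p^{n-1})+qp^n,
\]
with equality if and only if $\iota_1(f)\ne0$.
\end{thm}

\subsubsection{Subgeneric case}
When $\iota_1(f)$ vanishes, the later indices take over.

\begin{thm}\label{thm:subgeneric}
Suppose $q>p$, and let $n\geq1$ and $1\le j\le s-1$. Then
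\[
i_n=\ell_j(1+p+\dots+p^{n-1})+qp^n
\]
if and only if $j$ is the least integer with $\iota_j(f)\ne0$.
\end{thm}

We obtain both theorems from the following recursion.

\begin{prop}\label{prop:rec}
For every $n\ge0$ we have $i_{n+1}\ge pi_n+m$. If $m=\ell_j<q$, then for every $n\geq 0$ the number $i_n$ is finite, and
\begin{equation}\label{eq:rec}
i_{n+1}=pi_n+m,\qquad \delta_{n+1}=-a\,\iota_j(f)\,\delta_n^{\,p}.
\end{equation}
\end{prop}

The coefficients $\delta_n$ are computed in \cite[Propositions~5.4 and~5.6]{Nor19} when $j=1$ or $n=1$. The other cases appear to be new.

The same argument reaches the borderline case $m=q$. The series $f$ is \emph{$q$-ramified} if $i_n=q(1+p+\dots+p^n)$ for all $n\geq0$, and its \emph{iterative residue} is $\resit(f)\coloneqq\frac{q+1}{2}-\ind(f)$. The following statement is \cite[Theorem~2]{NR19} for $q<p$, and \cite[Corollary~3]{Nor19} for $q>p$.

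\begin{thm}\label{thm:qram}
Suppose $p$ is odd. Then $f$ is $q$-ramified if and only if $\resit(f)\ne0$ and $\iota_j(f)=0$ for all $j<s$.
\end{thm}

\subsection{Organization of the paper}
An application to periodic points is stated in \S\ref{sec:apps} and proved in Appendix~\ref{app:per}. The approximate solution of Abel's equation is constructed in \S\ref{sec:abel}. Proposition~\ref{prop:rec} and Theorems~\ref{thm:generic} and~\ref{thm:subgeneric} are proved in \S\ref{sec:proof}, using only \S\ref{sec:abel}. Theorem~\ref{thm:qram} is proved in \S\ref{sec:qram}.

\section{Applications}\label{sec:apps}

Knowing the coefficients $\delta_n$ allows us to extend the bound on periodic points in the open unit disk given in \cite[Theorem~3.1]{Nor19} from $j=1$ to every $j<s$.

\begin{cor}\label{cor:per}
Suppose that $\K$ is complete for a non-archimedean absolute value, that the coefficients of $f$ have absolute value at most~$1$, and that $m=\ell_j<q$. Let $z_0$ be a periodic point of $f$ with $0<|z_0|<1$. Then $|z_0|\ge|a|$ if $z_0$ is fixed, and
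\[
|z_0|\ge|a|\cdot|\iota_j(f)|^{1/p}
\]
otherwise. In particular, the origin is an isolated periodic point.
\end{cor}

\section{The residue indices and Abel's equation}\label{sec:abel}

This section contains the two lemmas on which the proof rests. The first is Taylor's formula, and the second identifies the first nonzero index with the error in Abel's equation.

\subsection{Difference operators}\label{sec:diff}
For a wildly ramified series $g$, define a $\K$-linear operator on $\K((z))$ by
\[
\Delta_gx\coloneqq x\circ g-x .
\]
It annihilates the constants. The operator $1+\Delta_g$ is composition with~$g$, so $1+\Delta_{g^k}=(1+\Delta_g)^k$ for every $k\geq1$. Consequently,
\begin{equation}\label{eq:ops}
\Delta_{g^p}=\Delta_g^{\,p},\qquad\text{and}\qquad
\Delta_f\Delta_g=\Delta_g\Delta_f\ \text{ if $g$ is an iterate of $f$}.
\end{equation}

\begin{lemma}\label{lem:taylor}
Let $g=z+bz^{r+1}+O(z^{r+2})$ and $x=cz^k+O(z^{k+1})$, where $r\ge1$, $k\in\mathbb{Z}$, and $b,c\in\K$ are allowed to be zero. Then
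\begin{align}
\Delta_gx&=(g-z)\,x'+O(z^{k+2r}),\label{eq:taylor}\\
\Delta_gx&=kbc\,z^{k+r}+O(z^{k+r+1}).\label{eq:lead}
\end{align}
\end{lemma}

\begin{proof}
Write $g=z(1+t)$ with $t=O(z^r)$. For every integer $e$, positive or not, we have $(1+t)^e=1+et+O(z^{2r})$, and hence
\[
\Delta_gz^e=(g-z)\,ez^{e-1}+O(z^{e+2r}).
\]
Summing over the monomials of $x$ gives \eqref{eq:taylor}, and \eqref{eq:lead} follows because $2r\ge r+1$.
\end{proof}

\subsection{An approximate solution of Abel's equation}
By \eqref{eq:taylor}, to make $\Delta_f\varphi$ close to~$1$ we should take for $\varphi$ a primitive of $1/(f-z)$. In characteristic~$p$ some monomials have no primitive, so we integrate until we meet one, or reach the term in~$1/z$.

\begin{lemma}\label{lem:abel}
There are $\varphi\in\K((z))$ and $\lambda\in\K$ such that
\[
\varphi=-\frac{1}{qa}z^{-q}+O(z^{1-q})
\qquad\text{and}\qquad
u\coloneqq\Delta_f\varphi-1=\lambda z^m+O(z^{m+1}).
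\]
If $m=\ell_j<q$, then $\lambda=a\,\iota_j(f)\neq0$.
\end{lemma}

\begin{proof}
Expand
\[
\frac1{z-f(z)}=\sum_{k\ge0}c_kz^{k-q-1},
\]
so that $c_0=-1/a$ and $c_{\ell_j}=\iota_j(f)$. By \eqref{eq:m}, we have $c_k=0$ whenever $k<m$ and $p\mid q-k$. Put
\[
\varphi\coloneqq\sum_{\substack{0\le k<m\\ p\,\nmid\,q-k}}\frac{c_k}{q-k}\,z^{k-q}.
\]
The term $k=0$ is the required leading term. Moreover $\varphi'=-\sum_{k<m}c_kz^{k-q-1}$, so
\begin{equation}\label{eq:primitive}
(f-z)\,\varphi'=1+(f-z)\sum_{k\ge m}c_kz^{k-q-1}=1+ac_mz^m+O(z^{m+1}).
\end{equation}
By \eqref{eq:taylor}, this differs from $\Delta_f\varphi$ by $O(z^q)$. Since $m\le q$, the lemma follows.
\end{proof}

\section{Lower ramification numbers}\label{sec:lower}

In this section we fix $\varphi$, $u$ and $\lambda$ as constructed in Lemma~\ref{lem:abel}. Since $p\nmid q$, the series $\varphi$ detects the ramification of every iterate: by \eqref{eq:lead},
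\begin{equation}\label{eq:detect}
\Delta_{f^{p^n}}\varphi=\frac{\delta_n}{a}\,z^{i_n-q}+O(z^{i_n-q+1})
\end{equation}
if $i_n$ is finite. If $i_n=+\infty$, the left side is zero. In both cases its order is $i_n-q$.

\subsection{Proof of Theorems \ref{thm:generic} and \ref{thm:subgeneric}}\label{sec:proof}
We prove the recursion first.

\begin{proof}[Proof of Proposition \ref{prop:rec}]
Fix $n\ge0$, and put $g\coloneqq f^{p^n}$ and $r\coloneqq i_n$. If $r=+\infty$, then $i_{n+1}=+\infty$ and the inequality is trivial. So assume that $r$ is finite, and note that $r\ge q$ because $g$ is an iterate of~$f$. Consider
\[
y\coloneqq\Delta_g^{\,p-1}\varphi .
\]
By \eqref{eq:ops}, and since $\Delta_g1=0$,
\[
\Delta_gy=\Delta_{g^p}\varphi
\qquad\text{and}\qquad
\Delta_fy=\Delta_g^{\,p-1}(1+u)=\Delta_g^{\,p-1}u .
\]
By \eqref{eq:lead} we have $y=O(z^k)$ with $k=(p-1)r-q$. By \eqref{eq:taylor} and $r\geq q$, both of the quotients
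\[
\frac{\Delta_gy}{g-z}\qquad\text{and}\qquad\frac{\Delta_fy}{f-z}
\]
are equal to $y'+O(z^{k+q-1})$. Multiplying their difference by $g-z$, and using $k+q+r=pr$, we obtain
\begin{equation}\label{eq:key}
\Delta_{g^p}\varphi=\frac{g-z}{f-z}\,\Delta_g^{\,p-1}u+O(z^{pr}).
\end{equation}
The first term on the right is computed by applying \eqref{eq:lead} $p-1$ times, starting from $u=\lambda z^m+O(z^{m+1})$:
\begin{equation}\label{eq:main}
\frac{g-z}{f-z}\,\Delta_g^{\,p-1}u
=\frac{\lambda\,\delta_n^{\,p}}{a}\prod_{e=0}^{p-2}(m+er)\cdot z^{pr+m-q}+O(z^{pr+m-q+1}).
\end{equation}
The left side of \eqref{eq:key} has order $i_{n+1}-q$. Since $m\le q$, it follows that $i_{n+1}\ge pr+m$.

Now suppose $m=\ell_j<q$, and suppose inductively that $r$ is finite and $r\equiv q\pmod p$; this holds for $n=0$. Since also $m\equiv q\pmod p$, the product in \eqref{eq:main} equals $q^{p-1}(p-1)!=-1$ in~$\K$. As $\lambda\ne0$ and $pr+m-q<pr$, the leading term of $\Delta_{g^p}\varphi$ is therefore
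\[
-\frac{\lambda\,\delta_n^{\,p}}{a}\,z^{pr+m-q}.
\]
Comparing with \eqref{eq:detect} for $n+1$, we get $i_{n+1}=pr+m$ and $\delta_{n+1}=-\lambda\delta_n^{\,p}$, which is \eqref{eq:rec}. In particular $i_{n+1}$ is finite and congruent to $q$ modulo~$p$, so the induction continues.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:generic} and \ref{thm:subgeneric}]
Starting from $i_0=q$, Proposition~\ref{prop:rec} gives
\begin{equation}\label{eq:solved}
i_n\ge m(1+p+\dots+p^{n-1})+qp^n,\qquad\text{with equality if } m<q .
\end{equation}
Let $n\ge1$ and $j<s$, so that $\ell_j<q$. If $m=\ell_j$, then $i_n$ has the value stated in Theorem~\ref{thm:subgeneric}. Conversely, if $i_n$ has that value, then \eqref{eq:solved} forces $m\le\ell_j<q$. Equality then holds in \eqref{eq:solved}, so $m=\ell_j$. This proves Theorem~\ref{thm:subgeneric}.

The inequality in Theorem~\ref{thm:generic} follows from \eqref{eq:solved} and $m\ge\ell$. The criterion for equality is the case $j=1$ of Theorem~\ref{thm:subgeneric}, which applies because $q>p$ gives $s\ge2$.
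\end{proof}

\begin{rem}
Proposition~\ref{prop:rec} shows that $m=\min\{q,\,i_1-pq\}$, and that $\iota_j(f)=-\delta_1/\delta_0^{\,p+1}$ if $m=\ell_j<q$. In particular, $m$ is a conjugacy invariant. This is a consequence of the argument, whereas in \cite{Nor19} invariance has to be proved first.
\end{rem}

\subsection{Proof of Theorem \ref{thm:qram}}\label{sec:qram}
Being $q$-ramified means that $i_{n+1}=pi_n+q$ for all $n\geq0$. If $m<q$, this fails for $n=0$ by Proposition~\ref{prop:rec}. So assume $m=q$, that is, $\iota_j(f)=0$ for all $j<s$. We sharpen two of the estimates above by one order.

First we find $\lambda$. With $f=z(1+t)$, the error in \eqref{eq:taylor} for the monomial $z^e$ is
\[
z^e\bigl((1+t)^e-1-et\bigr)=\binom e2a^2z^{e+2q}+O(z^{e+2q+1}).
\]
Among the monomials of $\varphi$, only the leading one contributes in this way to the coefficient of $z^q$ in $\Delta_f\varphi$. Together with \eqref{eq:primitive} and $c_q=\ind(f)$, this gives
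\[
\lambda=a\ind(f)-\frac1{qa}\cdot\frac{q(q+1)}2\,a^2=-a\resit(f).
\]

Next, let $g$, $r$ and $y$ be as in the proof of Proposition~\ref{prop:rec}, and suppose that $r$ is finite and $r\equiv q\pmod p$. Then $\ord(\Delta_g\varphi)=r-q$ is divisible by~$p$, so \eqref{eq:lead} gives $\Delta_g^2\varphi=O(z^{2r-q+1})$. Since $p-1\ge2$, it follows that $y=O(z^{(p-1)r-q+1})$. The error in \eqref{eq:key} thus improves to $O(z^{pr+1})$. The product in \eqref{eq:main} is again $-1$, so
\[
\Delta_{g^p}\varphi=\resit(f)\,\delta_n^{\,p}\,z^{pr}+O(z^{pr+1}).
\]
Hence $i_{n+1}=pi_n+q$ if and only if $\resit(f)\ne0$. The case $n=0$ shows that this condition is necessary, and induction on $n$ shows that it is sufficient.\qed

\appendix

\section{Periodic points}\label{app:per}

We deduce Corollary~\ref{cor:per} from Proposition~\ref{prop:rec} in the same way as the corresponding bounds in \cite{LRL16a,NR19,Nor19}. We use the following result of Lindahl and Rivera-Letelier.

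\begin{lemma}[{\cite[Lemmas~2.3 and~2.4]{LRL16a}}]\label{lem:LRL}
Let $\K$, $f$ and $z_0$ be as in Corollary~\ref{cor:per}. Then the minimal period of $z_0$ is $p^n$ for some $n\ge0$. If $n=0$, then $|z_0|\ge|\delta_0|$. If $n\ge1$ and $i_n$ is finite, then $|z_0|\ge|\delta_n/\delta_{n-1}|^{1/p^n}$.
\end{lemma}

\begin{proof}[Proof of Corollary \ref{cor:per}]
By Proposition~\ref{prop:rec}, every $i_n$ is finite, $\delta_1/\delta_0=-a^p\iota_j(f)$, and $\delta_{n+1}/\delta_n=(\delta_n/\delta_{n-1})^p$ for $n\ge1$. Therefore $|\delta_n/\delta_{n-1}|^{1/p^n}=|a|\cdot|\iota_j(f)|^{1/p}$ for every $n\geq1$. Since $\delta_0=a$, Lemma~\ref{lem:LRL} gives both bounds.
\end{proof}

\end{document}
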